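\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\EB}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\Ind}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[An elementary counterexample with Property (A)]{An elementary counterexample in the isometric theory of greedy bases}
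\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{41A65, 46B15, 46B45}

\begin{abstract}
Albiac, Ansorena, Blasco, Chu and Oikhberg proved that $\ell_1$ can be renormed so that its canonical basis is $1$-symmetric and $1$-bidemocratic and has Property (A), and yet is not $1$-suppression unconditional. We give a short proof of their theorem, for real and complex scalars. Our norm is a multiple of the usual one except at vectors that carry more than half of their mass in a single coordinate, and all the required properties follow from the triangle inequality.
\end{abstract}

\maketitle

\section{Introduction}\noindent
The thresholding greedy algorithm approximates a vector by keeping its largest coefficients with respect to a basis. The isometric theory of this algorithm asks when the inequalities that measure its efficiency hold with constant $1$. Two conditions govern the answer, Property (A) and $1$-suppression unconditionality. The aim of this note is to separate them by an example that can be checked in a few lines.

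We begin by fixing the terminology. Let $\BB=(\xx_n)_{n=1}^\infty$ be a seminormalized Schauder basis of a Banach space $\XX$ over $\FF=\mathbb{R}$ or $\mathbb{C}$, with coordinate functionals $(\xx_n^*)_{n=1}^\infty$. For $f\in\XX$ put $\supp(f)=\{n\colon \xx_n^*(f)\ne0\}$. If $A\subset\NN$ is finite and $\varepsilon=(\varepsilon_n)_{n\in A}$ is a family of \emph{signs}, that is, of scalars of modulus one, we write
\[
S_A(f)=\sum_{n\in A}\xx_n^*(f)\,\xx_n,\qquad
\Ind_{\varepsilon,A}=\sum_{n\in A}\varepsilon_n\,\xx_n,\qquad
\Ind^*_{\varepsilon,A}=\sum_{n\in A}\varepsilon_n\,\xx_n^*.
\]
In the next definitions $A$ and $B$ run over finite sets, and $\varepsilon$ and $\delta$ over families of signs.
\begin{itemize}
\item $\BB$ is \emph{$1$-suppression unconditional} if $K_s:=\sup_A\norm{S_A}$ equals $1$.
\item $\BB$ has \emph{Property (A)} if
\[
\norm{\Ind_{\varepsilon,A}+f}\le\norm{\Ind_{\delta,B}+f}
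\]
whenever $\sup_n\abs{\xx_n^*(f)}\le1$, $\abs{A}\le\abs{B}$, and the sets $A$, $B$ and $\supp(f)$ are pairwise disjoint.
\item $\BB$ is \emph{$1$-symmetric} if $\norm{\sum_n a_n\,\xx_{\pi(n)}}=\norm{\sum_n a_n\,\xx_n}$ for every permutation $\pi$ of $\NN$ and every $(a_n)_{n=1}^\infty\in c_{00}$. As in \cite{AABCO}, changes of sign are not part of this definition.
\item $\BB$ is \emph{$1$-bidemocratic} if $\lVert\Ind_{\varepsilon,A}\rVert\,\lVert\Ind^*_{\delta,B}\rVert\le m$ whenever $m\in\NN$ and $\abs{A},\abs{B}\le m$.
\end{itemize}

Let $\GG_m(f)$ be the projection of $f$ on its $m$ largest coefficients in modulus, with ties broken in favour of the smaller index. The isometric forms of the notions introduced in \cite{KT,DKKT} read as follows. The basis is \emph{$1$-quasi-greedy} if $\norm{\GG_m(f)}\le\norm{f}$ for all $f$ and $m$. It is \emph{$1$-greedy} if $\norm{f-\GG_m(f)}\le\norm{f-g}$ whenever $\abs{\supp(g)}\le m$, and \emph{$1$-almost greedy} if this inequality holds whenever $g=S_A(f)$ with $\abs{A}\le m$. Albiac and Wojtaszczyk, and later Albiac and Ansorena, characterized these three classes.

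\begin{theorem}[{\cite[Theorem 3.4]{AW}, \cite[Theorem 2.1]{AA16}, \cite[Theorem 2.3]{AA17}}]\label{thm:char}
A basis is $1$-quasi-greedy exactly when it is $1$-suppression unconditional, $1$-almost greedy exactly when it has Property (A), and $1$-greedy exactly when it meets both conditions.
\end{theorem}

This leaves open whether one of the two conditions is redundant.

\begin{question}[{see \cite[Problem 4.4]{AA17}}]
Must a basis with Property (A) be $1$-suppression unconditional?
\end{question}

Albiac, Ansorena, Blasco, Chu and Oikhberg showed that the answer is negative. Theirs is the result that we reprove here.

\begin{theorem}[{Main Theorem, \cite[Theorem 1.7]{AABCO}}]\label{thm:main}
Over either scalar field, some basis equivalent to the canonical basis of $\ell_1$ is $1$-symmetric, is $1$-bidemocratic, has Property (A), and is not $1$-suppression unconditional.
\end{theorem}

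By Theorem~\ref{thm:char}, which plays no role in our proof, this translates into a statement about the greedy algorithm.

\begin{corollary}[{\cite[Corollary 1.8]{AABCO}}]
There is a $1$-almost greedy basis that is neither $1$-quasi-greedy nor $1$-greedy.
\end{corollary}

The proof in \cite{AABCO} attaches to each nonincreasing weight a norm that mixes a Marcinkiewicz term with a signed Lorentz term. For the weight $(1,1/3,1/3,\dots)$, three times this norm is
\begin{equation}\label{eq:old}
\sup_{0<\abs{E}<\infty}\biggl\{\Bigl(1+\frac{2}{\abs{E}}\Bigr)\sum_{k\in E}\abs{a_k}+\Bigl\lvert\sum_{k\notin E}a_k\Bigr\rvert\biggr\}.
\end{equation}
The work lies in finding out which sets $E$ matter. This is done by enlarging, shrinking and exchanging them \cite[Lemmas 2.1, 2.3 and 2.5]{AABCO}.

We borrow two things from that paper: the terms of \eqref{eq:old} with $\abs{E}=1$, and the idea of testing the norm on vectors of the form $(a,b,-b,0,\dots)$. The new step is to replace all the other terms by twice the $\ell_1$-norm. This gives a different norm, in which the $\ell_1$-term absorbs all the singleton terms but at most one. Thus no optimization over sets is left, and both sides of the inequality in Property (A) can be computed directly.

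Later work has aimed at stronger failures of unconditionality. Albiac, Ansorena, Berasategui and Bern\'a \cite{AABB24} built conditional bases with Property (A), as well as renormings of $\ell_1$ with Property (A) and arbitrarily large $K_s$. Their norms are suprema over pairs made of a finite set and an interval, and depend on the order of the coordinates. General renorming theorems that produce Property (A) can be found in \cite{AABB26,MA}. Taking a maximum with a multiple of the $\ell_1$-norm is, by itself, a familiar device. For instance, Berasategui and Chu \cite[Section 2]{BC} use it to obtain a weakened form of $1$-almost greediness for a basis without Property (A).

Section~\ref{s:norm} defines the norm and establishes the positive assertions of Theorem~\ref{thm:main}, and Section~\ref{s:supp} completes the proof. Section~\ref{s:remarks} contains two complements that the proof does not need.

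\section{Building a norm on $\ell_1$ with Property (A)}\label{s:norm}\noindent
For $f=(a_k)_{k=1}^\infty\in\ell_1$ and $j\in\NN$ put
\[
p_j(f)=3\abs{a_j}+\Bigl\lvert\sum_{k\ne j}a_k\Bigr\rvert,
\qquad
\norm{f}=\max\Bigl\{2\norm{f}_1,\ \sup_{j\in\NN}p_j(f)\Bigr\}.
\]
Each $p_j$ is a seminorm, and the triangle inequality gives
\begin{equation}\label{eq:basic}
p_j(f)\le 2\abs{a_j}+\norm{f}_1.
\end{equation}
Hence $\norm{\cdot}$ is a norm with $2\norm{f}_1\le\norm{f}\le3\norm{f}_1$. A permutation of the coordinates preserves $\norm{f}_1$ and only permutes the numbers $p_j(f)$. So the unit vector system $\EB=(\ee_n)_{n=1}^\infty$ is a $1$-symmetric basis of $\XX=(\ell_1,\norm{\cdot})$, equivalent to the canonical basis of $\ell_1$.

\begin{lemma}\label{lem:key}
Let $f=(a_k)_{k=1}^\infty\in\ell_1$ and $j\in\NN$. If $\abs{a_j}\le\abs{a_i}$ for some $i\ne j$, then $p_j(f)\le2\norm{f}_1$.
\end{lemma}

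\begin{proof}
Insert $2\abs{a_j}\le\abs{a_j}+\abs{a_i}\le\norm{f}_1$ in \eqref{eq:basic}.
\end{proof}

\begin{proposition}\label{prop:A}
The basis $\EB$ of $\XX$ has Property (A) and is $1$-bidemocratic.
\end{proposition}

\begin{proof}
Fix $f=(a_k)_{k=1}^\infty\in\ell_1$ with $\norm{f}_\infty\le1$. Let $A$ be a set of $m$ indices outside $\supp(f)$, and let $\varepsilon$ be any family of signs. By Lemma~\ref{lem:key}, in computing $\norm{\Ind_{\varepsilon,A}+f}$ we may ignore $p_j$ as soon as $A$ contains an index other than $j$. Therefore
\begin{equation}\label{eq:formula}
\norm{\Ind_{\varepsilon,A}+f}=N_m:=
\begin{cases}
\norm{f} & \text{if } m=0,\\[2pt]
\max\bigl\{2+2\norm{f}_1,\ 3+\lvert\sum_k a_k\rvert\bigr\} & \text{if } m=1,\\[2pt]
2m+2\norm{f}_1 & \text{if } m\ge2.
\end{cases}
\end{equation}
This number depends only on $f$ and $m$. Moreover, using \eqref{eq:basic} for the first inequality,
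\[
N_0\le 2+2\norm{f}_1\le N_1\le 4+2\norm{f}_1=N_2\le N_3\le\cdots.
\]
This proves Property (A).

Now let $\abs{A},\abs{B}\le m$, and apply \eqref{eq:formula} with $f=0$. If $m\ge2$, then $\lVert\Ind_{\varepsilon,A}\rVert\le2m$, while $\lVert\Ind^*_{\delta,B}\rVert\le1/2$ because $\norm{\cdot}\ge2\norm{\cdot}_1$. If $m=1$, then $\lVert\Ind_{\varepsilon,A}\rVert\le3$, while $\lVert\Ind^*_{\delta,B}\rVert\le1/3$ because $\norm{\cdot}\ge p_j(\cdot)\ge3\lvert\ee_j^*(\cdot)\rvert$ for every $j$. In both cases the product is at most $m$.
\end{proof}

\section{The failure of $1$-suppression unconditionality}\label{s:supp}\noindent
Deleting a small coordinate may destroy a cancellation in $p_1$. This is all that we still need.

\begin{proposition}\label{prop:supp}
The basis $\EB$ of $\XX$ satisfies $K_s\ge13/12$.
\end{proposition}

\begin{proof}
Let $g=4\ee_1+\ee_2-\ee_3$. Since $2\norm{g}_1=p_1(g)=12$, Lemma~\ref{lem:key} gives $\norm{g}=12$. However,
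\[
\norm{S_{\{1,2\}}(g)}\ge p_1(4\ee_1+\ee_2)=13.\qedhere
\]
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\section{Remarks on the example}\label{s:remarks}

\begin{remark}
In fact $K_s=13/12$. To see this, let $f=(a_k)_{k=1}^\infty$ satisfy $\norm{f}\le1$ and let $A$ be finite. Clearly $2\norm{S_A(f)}_1\le1$, and $p_j(S_A(f))\le1$ for $j\notin A$. For $j\in A$ put $u=\lvert\sum_{k\in A\setminus\{j\}}a_k\rvert$ and $v=\lvert\sum_{k\notin A}a_k\rvert$. Then
\begin{align*}
p_j(S_A(f))&=3\abs{a_j}+u\\
&=\tfrac12\bigl(3\abs{a_j}+u-v\bigr)+\tfrac12\bigl(\abs{a_j}+u+v\bigr)+\abs{a_j}\\
&\le\tfrac12\,p_j(f)+\tfrac12\norm{f}_1+\abs{a_j}
\le\tfrac12+\tfrac14+\tfrac13=\tfrac{13}{12}.
\end{align*}
Theorem~\ref{thm:main} asks only for $K_s>1$, and we have not tried to make the constant large. For larger constants see \cite[Proposition 3.4]{AABCO}, where lower bounds approaching $3/2$ are obtained, and \cite[Theorem 4.2]{AABB24}.
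\end{remark}

\begin{remark}
The arguments of Sections~\ref{s:norm} and~\ref{s:supp} apply without change to $\FF^d$ for every $d\ge3$. They give a $d$-dimensional space with a $1$-symmetric, $1$-bidemocratic basis that has Property (A) and is not $1$-suppression unconditional (compare \cite[Proposition 4.1]{AABCO}).
\end{remark}

\begin{thebibliography}{99}

\bibitem{AA16}
F. Albiac and J. L. Ansorena,
\emph{Characterization of $1$-quasi-greedy bases},
J. Approx. Theory \textbf{201} (2016), 7--12.

\bibitem{AA17}
F. Albiac and J. L. Ansorena,
\emph{Characterization of $1$-almost greedy bases},
Rev. Mat. Complut. \textbf{30} (2017), 13--24.

\bibitem{AABB24}
F. Albiac, J. L. Ansorena, M. Berasategui, and P. M. Bern\'a,
\emph{Conditional bases with Property (A)},
arXiv:2409.04883 (2024).

\bibitem{AABB26}
F. Albiac, J. L. Ansorena, M. Berasategui, and P. M. Bern\'a,
\emph{Isometric renormings for greedy bases in Banach spaces, with applications to the Haar system in $L_p[0,1]$, $1<p<\infty$},
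arXiv:2603.21733 (2026).

\bibitem{AABCO}
F. Albiac, J. L. Ansorena, \'O. Blasco, H. V. Chu, and T. Oikhberg,
\emph{Counterexamples in isometric theory of symmetric and greedy bases},
J. Approx. Theory \textbf{297} (2024), Paper No. 105970; arXiv:2304.05888.

\bibitem{AW}
F. Albiac and P. Wojtaszczyk,
\emph{Characterization of $1$-greedy bases},
J. Approx. Theory \textbf{138} (2006), 65--86.

\bibitem{BC}
M. Berasategui and H. V. Chu,
\emph{Isometric theory for greedy-type properties with enlarged greedy sums},
arXiv:2610.34686 (2026).

\bibitem{DKKT}
S. J. Dilworth, N. J. Kalton, D. Kutzarova, and V. N. Temlyakov,
\emph{The thresholding greedy algorithm, greedy bases, and duality},
Constr. Approx. \textbf{19} (2003), 575--597.

\bibitem{KT}
S. V. Konyagin and V. N. Temlyakov,
\emph{A remark on greedy approximation in Banach spaces},
East J. Approx. \textbf{5} (1999), 365--379.

\bibitem{MA}
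A. Marcos and J. L. Ansorena,
\emph{Isometrically greedy renormings of bidemocratic unconditional bases of Banach spaces},
arXiv:2611.24359 (2026).

\end{thebibliography}

\end{document}
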